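\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Pscr}{\mathcal P}
\newcommand{\Fscr}{\mathcal F}
\newcommand{\Law}{\mathcal L}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Brownian motion on Finsler manifolds}
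\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ohta, Rehmeier and Suzuki constructed Brownian motion started at a point of a Minkowski normed space, using the explicit heat kernel of that space. We construct Brownian motion, with an arbitrary initial law, on every closed Finsler manifold and on a large class of noncompact ones. It is the unique solution to a McKean--Vlasov equation with distributional drift, whose marginals are not prescribed, and it is a nonlinear Markov process. The diffusion matrix has no geometric meaning at critical points of the density. On noncompact manifolds we prove a generic unique continuation theorem: for almost every initial law, these points form a null set. The transition kernel is then the derivative of the nonlinear heat flow, and all regularizations of the equation converge to the same process. For nearly Riemannian metrics in dimension at least three and almost every initial law, the process never meets a critical point and is a probabilistically strong solution after every positive time.
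\end{abstract}

\section{Introduction}
\subsection{Framework and goal}

On a Riemannian manifold, heat flow and Brownian motion determine each other: whatever the initial law, the densities of the process solve the heat equation. A Finsler manifold also carries a natural heat flow. That flow is nonlinear, so it is not the semigroup of a Markov process.

\paragraph{Heat equation on Finsler manifolds.}
Let $M$ be a connected manifold without boundary of dimension $n\ge2$, with a smooth, possibly irreversible Finsler metric $F$ and a smooth positive measure $\m$. Let $F^*$ be the dual norm and $H:=(F^*)^2/2$. For $\xi\in T_x^*M\setminus\{0\}$, put
\[
A(x,\xi):=\partial_\xi^2H(x,\xi).
\]
This is a symmetric form on $T_x^*M$, or equivalently a linear map $T_x^*M\to T_xM$, and it is positively $0$-homogeneous in $\xi$. We define $A(x,0)$ as the mean of $A(x,\cdot)$ over $\{F^*\le1\}$. The Legendre transform is $\ell(\xi):=\partial_\xi H(x,\xi)=A(x,\xi)\xi$, and the \emph{Finsler heat equation} of Ohta and Sturm \cite{OS1} reads
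\begin{equation}\label{FHE}
\partial_tu=\tfrac12\Delta u,\qquad \Delta u:=\divv\ell(Du).
\end{equation}
Here $D$ is the spatial differential and $\divv$ is the divergence with respect to $\m$. In coordinates in which $\m$ is Lebesgue measure, the associated McKean--Vlasov equation is formally
\begin{equation}\label{MV}
\left\{
\begin{aligned}
\dd X_t&=\tfrac12(\divv A^u)(t,X_t)\,\dd t+\sqrt{A^u(t,X_t)}\,\dd W_t,\\
\Law(X_t)&=u_t\m,\qquad A^u(t,x):=A\bigl(x,Du_t(x)\bigr).
\end{aligned}\right.
\end{equation}

\paragraph{Goal.}
Ohta, Rehmeier and Suzuki \cite{ORS} asked for a canonical Brownian motion in Finsler geometry. They solved \eqref{MV} when $M$ is a Minkowski normed space, $X_0$ is a point $z$, and $u$ is prescribed to be the explicit heat kernel. In that case $Du_t$ vanishes only at $z$, to which the process never returns. For other initial laws, or on a curved space, there is no formula for $u$, and the coefficients are singular on the unknown \emph{critical set} $\{Du=0\}$. Our goal is to solve \eqref{MV} in this generality, and to show that the solution is determined by the heat flow alone.

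\subsection{Main results}

\paragraph{Setting.}
We assume that there is a complete Riemannian metric $g$ on $M$, with norm $|\cdot|$, such that:
\begin{enumerate}
\item[(H1)] for some $\kappa\ge1$, $\kappa^{-1}|\zeta|^2\le A(x,\xi)(\zeta,\zeta)\le\kappa|\zeta|^2$ for all $x$ and $\xi,\zeta\in T_x^*M$;
\item[(H2)] $(M,g,\m)$ satisfies volume doubling and the $L^2$-Poincar\'e inequality, with uniform constants, on balls of radius at most $1$.
\end{enumerate}
This covers all closed Finsler manifolds, all smooth Minkowski normed spaces, and all complete, uniformly convex and uniformly smooth Finsler manifolds with $\mathrm{Ric}_N$ bounded below for some $N\in[n,\infty)$; see Section~\ref{sec:ex}.

\paragraph{Well-posedness and nonlinear Markov property.}
Each finite measure $\mu$ is the initial datum of a unique heat flow $u^\mu$ (Proposition~\ref{prop:flow}). The drift in \eqref{MV} is in general not a function (Example~\ref{ex:torus}), and we interpret it as a limit of smooth drifts (Definition~\ref{def:sol}).

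\begin{main}\label{thm1}
Assume \textnormal{(H1)} and \textnormal{(H2)}. For every $\mu\in\Pscr(M)$, equation \eqref{MV} has a solution $X^\mu$ with initial law $\mu$, and this solution is unique in law. Its marginal densities are $u^\mu_t$. It has a continuous transition density $p^\mu(s,y;t,x)$ with two-sided Gaussian bounds, and the path laws $\{\Law(X^\mu)\}_{\mu\in\Pscr(M)}$ form a nonlinear Markov process.
\end{main}

\begin{definition*}
The process $X^\mu$ is called \emph{Brownian motion on $(M,F,\m)$ with initial law $\mu$}.
\end{definition*}

It reduces to the usual Brownian motion in the Riemannian case, and to the process of \cite{ORS} in the case treated there (Remark~\ref{rem:compare}).

\paragraph{Generic unique continuation.}
Theorem~\ref{thm1} alone does not make $X^\mu$ canonical. Different nonlinear Markov processes can have the same marginals \cite{ABR}, and the value $A(x,0)$ is a convention. Both objections disappear when the critical set
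\[
Z^\mu:=\{(t,x)\in(0,\infty)\times M\mid Du^\mu_t(x)=0\}
\]
has measure zero. We then call $\mu$ \emph{regular}. Regularity is a unique continuation property. It does not follow from linear theory, since $A^u$ is a priori only measurable, and unique continuation fails even for H\"older coefficients \cite{Mil}.

In the spirit of prevalence \cite{HSY}, we say that a property holds for \emph{almost every} $\mu$ if there are finite measures $\nu_k\ge0$ with $\sum_k\nu_k(M)<\infty$ such that, for \emph{every} $\mu\in\Pscr(M)$, it holds for the normalization of
\[
\mu_\theta:=\mu+\sum_k\theta_k\nu_k
\]
for Lebesgue-almost every $\theta\in[0,1]^\N$. Such a property holds on a set that is dense in total variation.

\begin{main}\label{thm2}
Assume \textnormal{(H1)} and \textnormal{(H2)}.
\begin{enumerate}[(i)]
\item If $M$ is noncompact, then almost every $\mu$ is regular; one may take $\nu_k=2^{-k}\delta_{y_k}$ for any sequence $y_k\to\infty$. The regular laws also form a dense $G_\delta$ subset of $\Pscr(M)$.
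\item If $\mu$ is regular and $\mu_s:=\Law(X^\mu_s)$, then for all $0\le s<t$ and $x,y\in M$,
\[
p^\mu(s,y;t,x)=\frac{\dd}{\dd\eps}\Big|_{\eps=0+}u^{\mu_s+\eps\delta_y}_{t-s}(x).
\]
\item Let $\mu$ be regular. Let $A_k(x,\xi)$ be Borel symmetric forms that satisfy \textnormal{(H1)} with a common constant and converge to $A$ uniformly on $\{x\in K,\ |\xi|\ge\eps\}$, for all compact $K$ and $\eps>0$. If $X^k$ solves \eqref{MV} with $A_k$ in place of $A$ and $\Law(X^k_0)\to\mu$, then $X^k\to X^\mu$ in law on $C([0,\infty);M)$.
\end{enumerate}
\end{main}

\paragraph{Strong solutions.}
Under a pinching condition we recover the classical stochastic equation. No smallness is required of the derivatives of $F$ in $x$.

\begin{main}\label{thm3}
Let $n\ge3$, and let $(M,g,\m)$ be a closed weighted Riemannian manifold or Euclidean space with Lebesgue measure. There is $\delta=\delta(M,g,\m)>0$ with the following property. If $F$ satisfies \textnormal{(H1)} with $\kappa\le1+\delta$, then almost every $\mu$ is regular and satisfies
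\[
\Pbb\bigl((t,X^\mu_t)\notin Z^\mu\text{ for all }t>0\bigr)=1.
\]
For these $\mu$ and every $s>0$, the process $(X_t^\mu)_{t\ge s}$ is the pathwise unique, probabilistically strong solution to the It\^o equation \eqref{MV} with $u=u^\mu$.
\end{main}

\paragraph{Outline of the proofs.}
The difference of two heat flows solves a linear equation with measurable coefficients. Together with the theory of Nash, Moser and Aronson, this leads to Theorem~\ref{thm1}.

The main new argument is the proof of Theorem~\ref{thm2}(i). Suppose that $Z^\mu$ has a density point, and add a small mass at a distant point $y$. The change $w$ of the heat flow is a \emph{positive} solution to a linear equation, and it grows very fast in time because $y$ is far away. Hence, at some small scale around the density point, $w$ has nontrivial but bounded relative oscillation. At that scale $Dw\ne0$ on a definite proportion of the cylinder. An arbitrarily small added mass therefore removes a fixed amount of the critical set, and this can happen only for a null set of parameters.

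For Theorem~\ref{thm3}, we find finite-dimensional families of perturbations whose effect stays close to a nonzero linear function at all scales. A covering argument then shows that the critical set is polar.

\paragraph{Conclusion.}
Theorem~\ref{thm1} applies to all initial laws, Dirac masses included. Theorems~\ref{thm2}(i) and~\ref{thm3} are generic statements, and do not decide whether a given Dirac mass on a curved manifold is regular. We do not prove generic regularity on closed manifolds, or the It\^o formulation, beyond the range of Theorem~\ref{thm3}.

\paragraph{Literature comparison.}
The closest work is \cite{ORS}, which introduced \eqref{MV}. Nonlinear Markov processes go back to McKean \cite{McK}, and we use the definition of \cite{RR}. The linearization $\divv(A^uD\,\cdot)$ and its $L^2$-evolution are due to Ohta and Sturm \cite{OS2}; see also \cite{QXia}. Heat flows with measure data were constructed in normed spaces in \cite{AIS}, and from Dirac masses on compact manifolds with $\mathrm{Ric}_n$ bounded below in \cite[Theorem~5.7]{OS1}. For linear divergence form diffusions and their decomposition, see \cite{Roz}. Our notion of solution is modeled on Bass and Chen \cite{BC} and on energy solutions. The proof of Proposition~\ref{prop:lin-unique} follows the duality method used for the latter \cite{GP}, and \eqref{KV} is an estimate of Kipnis--Varadhan type \cite{KV}.

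\paragraph{Organization.}
Section~\ref{sec:heat} treats the heat equation with measure data. Sections~\ref{sec:MV} and~\ref{sec:BM} contain the existence and uniqueness parts of Theorem~\ref{thm1}. Theorems~\ref{thm2} and~\ref{thm3} are proved in Sections~\ref{sec:generic} and~\ref{sec:strong}, and Section~\ref{sec:ex} gives examples.

\subsection{Notation}
We write $d$ and $U_r(x)$ for the distance and open balls of $g$, and $g^*$ for the dual metric, and we fix $o\in M$. The set $\Pscr(M)$ of probability measures carries the weak topology, and weak convergence is tested against $C_b(M)$. A \emph{flat chart} is a chart in which $\m$ is a constant multiple of Lebesgue measure; one obtains it from any chart by integrating the density in the first variable. Lebesgue measure is denoted by $|\cdot|$. The constants $c,C>0$ may change from line to line.

\section{Finsler heat equation with measure data}\label{sec:heat}

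\subsection{Linearized equation}
A Borel field $B(t,x)$ of symmetric forms on $T^*M$ is \emph{admissible} if $\kappa^{-1}g^*\le B\le\kappa g^*$. Fields given for $t>0$ are extended by $g^*$ to $t\le0$. By a solution to
\begin{equation}\label{lin}
\partial_tw=\tfrac12\divv(B\,Dw),
\end{equation}
or to \eqref{FHE}, we mean a distributional solution with $w,Dw\in L^2_\loc$. A \emph{variational} solution is one in $C_tL^2(M)\cap L^2_tH^1(M)$. For variational solutions to $\partial_tw=\frac12\divv(B\,Dw+V)$ on $[s,T]$, testing with $w$ gives
\begin{equation}\label{energy}
\sup_t\|w_t\|_2^2+\|Dw\|_2^2\le C\bigl(\|w_s\|_2^2+\|V\|_2^2\bigr).
\end{equation}
We use the following known facts; see \cite{Aro} for $\R^n$, and \cite{SC,St2,St3,LS} for the present setting.

\begin{proposition}\label{prop:known}
The following hold with constants independent of the admissible field $B$.
\begin{enumerate}[(i)]
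\item Solutions to \eqref{lin} are continuous. If $w$ is a solution on $Q=(t-4r^2,t)\times U_{2r}(x)$ with $r\le1$, then its supremum and a scale-invariant H\"older norm on $Q^+=(t-r^2,t)\times U_r(x)$ are at most $C$ times the mean of $|w|$ over $Q$. If $w\ge0$, then $\sup_{Q^-}w\le C\inf_{Q^+}w$, where $Q^-=(t-3r^2,t-2r^2)\times U_r(x)$.
\item There is a continuous fundamental solution $p_B(s,y;t,x)$, $s<t$. It solves \eqref{lin} in $(t,x)$ and the backward equation in $(s,y)$, satisfies the Chapman--Kolmogorov identity, and has integral $1$ in $x$ and in $y$. For $t-s\le T$,
\begin{equation}\label{gauss}
\frac{c\,e^{-Cd(x,y)^2/(t-s)}}{\m(U_{\sqrt{t-s}}(x))}\le p_B(s,y;t,x)\le\frac{C\,e^{-cd(x,y)^2/(t-s)}}{\m(U_{\sqrt{t-s}}(x))},
\end{equation}
with constants depending on $T$, and likewise with balls centered at $y$. The operators
\[
T^B_{s,t}\nu:=\int p_B(s,y;t,\cdot)\,\nu(\dd y),\qquad
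P^B_{s,t}f:=\int p_B(s,\cdot\,;t,x)f(x)\,\m(\dd x)
\]
give the variational solutions to the forward and backward Cauchy problems with $L^2$ data.
\end{enumerate}
\end{proposition}

By (i) and Caccioppoli's inequality, a locally bounded family of solutions is locally equicontinuous and has differentials bounded in $L^2_\loc$. Local doubling gives $\m(U_R(o))\le Ce^{CR}$ and $\m(U_1(x))\ge ce^{-Cd(o,x)}$. From \eqref{gauss},
\begin{equation}\label{moment}
\int d(x,y)^4p_B(s,y;t,x)\,\m(\dd x)\le C(t-s)^2,\qquad t-s\le T.
\end{equation}
By Kolmogorov's criterion there is a continuous Markov process with transition density $p_B$ and initial law $\mu$. We denote its law by $\Pbb^B_\mu$. It is strong Markov, since $P^B_{s,t}f(y)$ is continuous in $(s,y)$ for $f\in C_b(M)$. The laws $\Pbb^B_\mu$ are tight when $B$ is arbitrary and $\mu$ ranges over a tight set.

The next lemma is the classical weighted energy argument for uniqueness \cite{Aro}, stated for sequences.

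\begin{lemma}\label{lem:tych}
Let $R_k\to\infty$. Let $w_k$ be continuous on $[s,T]\times U_{R_k}(o)$ and solve \eqref{lin} in its interior, with admissible fields $B_k$. If $w_k(s,\cdot)=0$ and $|w_k(t,x)|\le C_0e^{C_0d(o,x)^2}$, then $w_k(t,\cdot)\to0$ in $L^2_\loc(M)$ for every $t\in[s,T]$.
\end{lemma}

\begin{proof}
For $1\le R<R_k-2$ we have $\int_{U_{R+1}(o)}w_k^2\,\dd\m\le C_1e^{C_1R^2}$. Put $\beta:=C_1+1$ and $\tau:=(2\kappa\beta^2)^{-1}$. Let $\chi:=e^{-\beta Rd(o,\cdot)}\zeta$, where $\zeta$ is a $1$-Lipschitz cutoff equal to $1$ on $U_R(o)$ and to $0$ outside $U_{R+1}(o)$. Testing with $\chi^2w_k$ gives
\[
\frac{\dd}{\dd t}\int\chi^2w_k^2\le\kappa\int w_k^2|D\chi|^2\le\frac{R^2}{\tau}\int\chi^2w_k^2+2\kappa C_1e^{(C_1-2\beta)R^2}.
\]
Suppose that $w_k(s',\cdot)\to0$ in $L^2_\loc$, and let $t\in[s',s'+\tau]$ and $r\le R$. Gr\"onwall's lemma yields
\[
\limsup_{k\to\infty}\int_{U_r(o)}w_k(t,\cdot)^2\,\dd\m\le Ce^{2\beta Rr-\beta R^2}.
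\]
Let $R\to\infty$, and iterate in steps of length $\tau$.
\end{proof}

\begin{lemma}\label{lem:rep}
\begin{enumerate}[(i)]
\item Let $w=w^1-w^2$ solve \eqref{lin} on $(0,\infty)\times M$, where $w^i\ge0$, $\sup_t\|w^i_t\|_1<\infty$, and $w^i_t\m\to\mu^i$ weakly as $t\to0$. Then $w_t=T^B_{0,t}(\mu^1-\mu^2)$.
\item If admissible fields $B_k$ converge to $B$ locally in measure and $\mu_k\to\mu$ in $\Pscr(M)$, then $p_{B_k}\to p_B$ locally uniformly and $\Pbb^{B_k}_{\mu_k}\to\Pbb^B_\mu$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $0<s<T$. Proposition~\ref{prop:known}(i) gives $|w|\le Ce^{Cd(o,\cdot)}$ on $[s,T]\times M$. By \eqref{gauss}, $T^B_{s,t}(w_s\m)$ obeys a bound of the same form and tends to $w_s$ locally uniformly as $t\downarrow s$. Lemma~\ref{lem:tych}, applied to a constant sequence, shows that $w_t=T^B_{s,t}(w_s\m)$. As $s\to0$, $p_B(s,\cdot\,;t,x)\to p_B(0,\cdot\,;t,x)$ boundedly and locally uniformly. Since weakly convergent sequences of measures are tight, the claim follows.

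(ii) Let $f\in L^2$ and $w_t:=T^B_{s,t}(f\m)$. By \eqref{energy},
\[
\|T^{B_k}_{s,t}(f\m)-w_t\|_2\le C\|(B_k-B)Dw\|_2\to0.
\]
The kernels are locally equicontinuous, so they converge locally uniformly. This gives convergence of the finite-dimensional distributions, and the path laws are tight.
\end{proof}

\subsection{The nonlinear flow}

\begin{proposition}\label{prop:flow}
Let $\mu,\nu\ge0$ be finite measures.
\begin{enumerate}[(i)]
\item There is a unique solution $u^\mu\ge0$ to \eqref{FHE} on $(0,\infty)\times M$ such that $\sup_t\|u^\mu_t\|_1<\infty$ and $u^\mu_t\m\to\mu$ weakly as $t\to0$.
\item We have
\begin{equation}\label{secant}
u^\nu_t-u^\mu_t=T^B_{0,t}(\nu-\mu),\qquad B:=\int_0^1A\bigl(\cdot,(1-r)Du^\mu+rDu^\nu\bigr)\,\dd r.
\end{equation}
\item Let $u^k_t=T^{B_k}_{0,t}\mu_k$ with $B_k$ admissible, $\mu_k\ge0$ and $\mu_k\to\mu$ weakly. If $e_k:=B_kDu^k-\ell(Du^k)\to0$ in $L^2_\loc((0,\infty)\times M)$, then $u^k\to u^\mu$ locally uniformly and $Du^k\to Du^\mu$ in $L^2_\loc$.
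\end{enumerate}
\end{proposition}

\begin{proof}
For any two solutions as in (i), the field $B$ in \eqref{secant} is admissible and satisfies $\ell(Du^\nu)-\ell(Du^\mu)=B(Du^\nu-Du^\mu)$. Lemma~\ref{lem:rep}(i) gives \eqref{secant}, and hence uniqueness.

In (iii), the $u^k$ are locally bounded by \eqref{gauss}, so a subsequence converges locally uniformly to some $u$. The difference $w=u^k-u^l$ solves $\partial_tw=\frac12\divv(B_{kl}Dw+e_k-e_l)$ with $B_{kl}$ admissible. By Caccioppoli's inequality, $Du^k$ is Cauchy in $L^2_\loc$ along the subsequence. Thus $u$ solves \eqref{FHE}. By \eqref{moment}, the measures $u^k_t\m$ are tight for each $t$, and
\[
\Bigl|\int fu^k_t\,\dd\m-\int f\,\dd\mu_k\Bigr|\le C\operatorname{Lip}(f)\sqrt t,\qquad t\le1,
\]
for bounded Lipschitz $f$. So $u$ has the properties in (i), and by uniqueness the whole sequence converges.

For existence, choose $0\le f_k\in C_c^\infty(M)$ with $f_k\m\to\mu$. Let $u^k$ be the variational solution to \eqref{FHE} with datum $f_k$, which exists by \cite[Theorem~2.5(i)]{OS2}. It solves \eqref{lin} with $B_k=A^{u^k}$, so $u^k_t=T^{B_k}_{0,t}(f_k\m)$ and $e_k=0$. The preceding paragraph applies.
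\end{proof}

Write $A^\mu:=A^{u^\mu}$. Taking $\nu=0$ in \eqref{secant}, and using uniqueness, we obtain
\begin{equation}\label{flow}
u_t^\mu=T^{A^\mu}_{0,t}\mu,\qquad u^{c\mu}=cu^\mu\quad(c>0),\qquad u^{\mu_s}_t=u^\mu_{s+t}\quad(\mu_s:=u^\mu_s\m).
\end{equation}
In particular, (iii) applies to $u^k=u^{\mu_k}$. By \cite[Theorem~2.5(ii)]{OS2}, $Du^\mu$ is locally H\"older continuous on $(0,\infty)\times M$. Hence $Z^\mu$ is relatively closed, and Schauder theory shows that $u^\mu$ and $A^\mu$ are smooth on its complement.

\section{The associated McKean--Vlasov equation}\label{sec:MV}

For time-dependent vector fields or functions, we write $V_k\to V$ \emph{in $L^2_c$} if $V_k\to V$ in $L^2$ and all supports lie in one compact subset of $(0,\infty)\times M$.

\begin{definition}[Solutions to the McKean--Vlasov equation]\label{def:sol}
Let $X$ be a continuous adapted $M$-valued process on a stochastic basis. Suppose that $\Law(X_t)=u_t\m$ for $t>0$, with $u$ continuous on $(0,\infty)\times M$.
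\begin{enumerate}[(i)]
\item For admissible $B$, we call $X$ a \emph{$B$-process} if, for every $\phi\in C_c^\infty((0,\infty)\times M)$, there is a continuous martingale $N^\phi$ with
\[
N^\phi_0=0,\qquad\langle N^\phi\rangle_t=\int_0^tB(D\phi,D\phi)(r,X_r)\,\dd r,
\]
such that, for each $t$ and all smooth vector fields $V_k\to B\,D\phi$ in $L^2_c$,
\begin{equation}\label{ito}
\phi(t,X_t)=N^\phi_t+\lim_{k\to\infty}\int_0^t\bigl(\partial_r\phi+\tfrac12\divv V_k\bigr)(r,X_r)\,\dd r
\end{equation}
in probability.
\item We call $X$ a \emph{solution} to \eqref{MV} if $Du\in L^2_\loc$ and $X$ is an $A^u$-process.
\end{enumerate}
\end{definition}

Thus \eqref{ito} is It\^o's formula for \eqref{MV}, with the drift defined by approximation. It is not assumed that $X$ is Markov or that $u$ solves any equation.

\begin{theorem}[Existence]\label{thm:exist}
The canonical process under $\Pbb^{A^\mu}_\mu$ solves \eqref{MV}, with $u=u^\mu$.
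\end{theorem}

\begin{proof}
Put $B:=A^\mu$. The marginal densities are $u=u^\mu$ by \eqref{flow}. Fix a compact set $K\subset(0,T)\times M$. For smooth $f$ supported in $K$, the function
\[
Gf(s,\cdot):=\int_s^TP^B_{s,r}f_r\,\dd r
\]
is bounded and continuous. It is the variational solution to $\partial_sh+\frac12\divv(B\,Dh)=-f$ with $h_T=0$. If $f=\divv V$, with $V$ smooth and supported in $K$, the Markov property gives
\begin{equation}\label{KV}
\E\Bigl(\int_0^Tf(r,X_r)\,\dd r\Bigr)^2=2\iint f\,Gf\,u=-2\iint D(u\,Gf)(V)\le C_K\|V\|_2^2.
\end{equation}
The last step uses \eqref{energy} in reversed time and the boundedness of $u$ and $Du$ on $K$.

Let $\phi$ and $V_k\to B\,D\phi$ be supported in $K$. Put $f_k:=\partial_t\phi+\frac12\divv V_k$ and $\phi_k:=-Gf_k$. Then $\phi_k-\phi$ solves the backward equation with right-hand side $\frac12\divv(V_k-B\,D\phi)$. By \eqref{energy}, $\phi_k\to\phi$ in $C_tL^2\cap L^2_tH^1$. The processes
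\[
N^k_t:=\phi_k(t,X_t)-\int_0^tf_k(r,X_r)\,\dd r=-\E\Bigl[\int_0^Tf_k(r,X_r)\,\dd r\Bigm|\Fscr_t\Bigr]
\]
are continuous martingales on $[0,T]$. By \eqref{KV} and Doob's inequality, they converge in $L^2$, uniformly in $t$, to a continuous martingale $N^\phi$ that does not depend on $(V_k)$. We keep it constant after $T$. For $t>0$ the law of $X_t$ is absolutely continuous, so $\phi_k(t,X_t)\to\phi(t,X_t)$ in probability. This proves \eqref{ito}. It also shows that $N_t^\phi=0$ for small $t>0$, and hence for $t=0$.

It remains to compute the quadratic variation. Let $v\in L^2\cap L^\infty$, $v\ge0$, and $v_r:=T^B_{s,r}(v\m)$. Test the equation for $\phi_k$ with $2\phi_kv_r$ and the equation for $v_r$ with $\phi_k^2$. The mixed terms cancel, and
\[
\frac{\dd}{\dd r}\int\phi_k^2v_r\,\dd\m=\int\psi_kv_r\,\dd\m,\qquad\psi_k:=B(D\phi_k,D\phi_k)+2\phi_kf_k.
\]
As $v$ is arbitrary, $P^B_{s,t}\phi_k(t)^2-\phi_k(s)^2=\int_s^tP^B_{s,r}\psi_k(r)\,\dd r$ almost everywhere. So for $s>0$, the process $\phi_k(t,X_t)^2-\int_s^t\psi_k(r,X_r)\,\dd r$ is a martingale on $[s,T]$. Comparing with It\^o's formula for the square of the semimartingale $\phi_k(t,X_t)$, we find
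\[
\langle N^k\rangle_t-\langle N^k\rangle_s=\int_s^tB(D\phi_k,D\phi_k)(r,X_r)\,\dd r.
\]
As $k\to\infty$, the left side converges in $L^1$. Since $u$ is locally bounded, the right side converges in $L^1$ on the event that $X$ stays in $U_R(o)$ up to time $T$. Letting $R\to\infty$ and $s\to0$ completes the proof.
\end{proof}

\section{Construction of Brownian motion on Finsler manifolds}\label{sec:BM}

\subsection{Uniqueness for the linearized problem}

\begin{proposition}\label{prop:lin-unique}
Let $B$ be admissible. Every $B$-process with initial law $\mu$ has law $\Pbb^B_\mu$.
\end{proposition}

\begin{proof}
Taking $\phi=0$ in \eqref{ito} shows that $I_r(V):=\int_0^r\divv V(r',X_{r'})\,\dd r'$ tends to $0$ in probability when smooth fields $V$ tend to $0$ in $L^2_c$. Hence $I_r$ extends linearly and continuously to $L^2_c$, and $N^\phi$ is linear in $\phi$. The extension is local: $I_r(V)=I_s(V)$ a.s.\ on the event that the graph of $X$ over $[s,r]$ avoids $\operatorname{supp}V$. To see this, approximate $V$ by smooth fields whose supports shrink to $\operatorname{supp}V$.

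Let $f\in C_c(M)$, $0<s<t'<t$ and $h(r,\cdot):=P^B_{r,t}f$. Choose $\chi\in C_c^\infty((0,t)\times M)$ equal to $1$ near $[s,t']\times\overline{U_R(o)}$, and put $\phi:=\chi h$. Then $\phi$ is continuous, $D\phi\in L^2_c$, and
\[
\partial_r\phi=b+\divv V,\qquad b:=h\,\partial_r\chi+\tfrac12B(Dh,D\chi),\qquad V:=-\tfrac12\chi B\,Dh.
\]
Take a partition of unity $(\zeta_i)$ subordinate to flat charts. Mollify in space and time the identities $\partial_r(\zeta_i\phi)=\zeta_ib-D\zeta_i(V)+\divv(\zeta_iV)$, and sum over $i$. This gives smooth $\phi_k,b_k,V_k$ with $\partial_r\phi_k=b_k+\divv V_k$, such that $\phi_k\to\phi$ uniformly and $(D\phi_k,b_k,V_k)\to(D\phi,b,V)$ in $L^2_c$.

Since $u$ is locally bounded, $N^{\phi_k}$ converges in $L^2$ to a continuous martingale $N$. Moreover, $V+\frac12B\,D\phi=\frac12hB\,D\chi$. Passing to the limit in \eqref{ito} for $\phi_k$, we get
\[
\phi(r,X_r)=N_r+\int_0^rb(r',X_{r'})\,\dd r'+\tfrac12I_r(hB\,D\chi).
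\]
Both $b$ and $D\chi$ vanish near $[s,t']\times\overline{U_R(o)}$. Let $\tau_R:=\inf\{r\ge s\mid X_r\notin U_R(o)\}$. By locality at rational times, and then by continuity, a.s.
\[
h(r,X_r)-h(s,X_s)=N_r-N_s\qquad\text{for }s\le r\le t'\wedge\tau_R.
\]
The function $h$ is bounded and continuous on $[0,t]\times M$. Letting $R\to\infty$ and $t'\to t$ gives $\E[f(X_t)\mid\Fscr_s]=P^B_{s,t}f(X_s)$. Conditioning on $\Fscr_0$ and letting $s\to0$ gives the same identity for $s=0$. These identities determine the law of $X$.
\end{proof}

\subsection{Brownian motion and nonlinear Markov property}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Existence is Theorem~\ref{thm:exist}. Let $X$ be any solution with initial law $\mu$ and densities $u$. By Proposition~\ref{prop:lin-unique}, $\Law(X)=\Pbb^{A^u}_\mu$. Thus $u_t=T^{A^u}_{0,t}\mu$ solves $\partial_tu=\frac12\divv(A^uDu)=\frac12\Delta u$ with datum $\mu$. Proposition~\ref{prop:flow} gives $u=u^\mu$, so that $\Law(X)=P^\mu:=\Pbb^{A^\mu}_\mu$. The transition density is $p^\mu:=p_{A^\mu}$, which satisfies \eqref{gauss}.

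The disintegration of $P^\mu$ with respect to the starting point is $P^{\mu,y}=\Pbb^{A^\mu}_{\delta_y}$. By \eqref{flow}, $A^{\mu_s}(t,\cdot)=A^\mu(s+t,\cdot)$. Therefore
\[
P^\mu(X_{s+t}\in\cdot\mid\Fscr_s)=p^\mu(s,X_s;s+t,\cdot)\,\m=P^{\mu_s,y}(X_t\in\cdot)\big|_{y=X_s}.
\]
This is the nonlinear Markov property of \cite{RR} and \cite[Definition~4.1]{ORS}.
\end{proof}

\begin{remark}[Comparison with Riemannian and Minkowski cases]\label{rem:compare}
If $F$ is Riemannian, then $A^\mu$ is its dual metric, and $X^\mu$ is the usual weighted Brownian motion.

In a Minkowski normed space, $u^{\delta_z}$ is the explicit heat kernel, by uniqueness. The field $A^{\delta_z}$ is independent of $t$, and it is smooth and $0$-homogeneous in $x-z\ne0$. It belongs to $W^{1,1}_\loc$ because $n\ge2$. If the $V_k$ are mollifications, the limit in \eqref{ito} is therefore the ordinary drift integral. Since $\E|X_t-z|^{-1}\le Ct^{-1/2}$, the classical martingale problem holds from time $0$. By \cite[Theorem~1]{ORS}, $X^{\delta_z}$ is the process constructed there.
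\end{remark}

\section{Proof of Theorem~\ref{thm2}}\label{sec:generic}

Fix a probability measure $\rho$ on $(0,\infty)\times M$ with a positive continuous density. Part (i) rests on the following statement about linear equations. Its uniformity in $B$ is essential.

\begin{proposition}\label{prop:key}
Let $M$ be noncompact, and let $Z\subset(0,\infty)\times M$ be a Borel set with $\rho(Z)>0$. Then, for every $y$ outside a compact set,
\[
\inf_{B\text{ admissible}}\rho\bigl(\{(t,x)\in Z\mid D_xp_B(0,y;t,x)\ne0\}\bigr)>0.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm2} from Proposition~\ref{prop:key}}

\begin{proof}[Proof of (i)]
Let $\nu_k=2^{-k}\delta_{y_k}$, $u_\theta:=u^{\mu_\theta}$ and $Z_\theta:=Z^{\mu_\theta}$. By \eqref{flow}, normalizing $\mu_\theta$ does not change $Z_\theta$. By Proposition~\ref{prop:flow}(iii), $u_\theta(t,x)$ is jointly continuous, so $\{(\theta,t,x)\mid(t,x)\in Z_\theta\}$ is Borel. Let $\mathbf e_k$ be the $k$-th coordinate vector. By \eqref{secant},
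\[
u_{\theta+\eps\mathbf e_k}-u_\theta=\eps2^{-k}p_B(0,y_k;\cdot,\cdot)
\]
for an admissible $B$ depending on $\theta$, $k$ and $\eps$. The differential of this function vanishes on $Z_\theta\cap Z_{\theta+\eps\mathbf e_k}$. If $\rho(Z_\theta)>0$, Proposition~\ref{prop:key} therefore gives
\begin{equation}\label{jump}
\inf_{\eps>0}\rho(Z_\theta\setminus Z_{\theta+\eps\mathbf e_k})>0\qquad\text{for all large }k.
\end{equation}
On the other hand, translation in the variable $\theta_k$ is continuous in $L^1$. Hence, for each $k$,
\[
\lim_{i\to\infty}\int_{[0,1]^\N}\rho(Z_\theta\setminus Z_{\theta+\mathbf e_k/i})\,\dd\theta=0.
\]
By Fatou's lemma, for almost every $\theta$ the infimum in \eqref{jump} vanishes for all $k$. Thus $\rho(Z_\theta)=0$ for almost every $\theta$.

If $\mu_k\to\mu$, then $Du^{\mu_k}\to Du^\mu$ in $\rho$-measure, so $\limsup_k\rho(Z^{\mu_k})\le\rho(Z^\mu)$. The sets $\{\mu\mid\rho(Z^\mu)<1/j\}$ are therefore open. Their intersection is the set of regular laws, which we have just shown to be dense.
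\end{proof}

\begin{proof}[Proof of (ii) and (iii)]
If $\mu$ is regular, so is $\mu_s$, and by \eqref{flow} it suffices to prove (ii) for $s=0$. By \eqref{secant}, the difference quotient equals $p_{B_\eps}(0,y;t,x)$, where $B_\eps$ is the field associated with $\mu$ and $\mu+\eps\delta_y$. We have $Du^{\mu+\eps\delta_y}\to Du^\mu$ in $L^2_\loc$, $Du^\mu\ne0$ almost everywhere, and $A$ is continuous off the zero section. So $B_\eps\to A^\mu$ locally in measure, and Lemma~\ref{lem:rep}(ii) proves (ii).

For (iii), enlarge $\kappa$ if necessary. Let $u^k$ be the densities of $X^k$, and put $\mu_k:=\Law(X^k_0)$ and $B_k:=A_k(\cdot,Du^k)$. By Proposition~\ref{prop:lin-unique}, $\Law(X^k)=\Pbb^{B_k}_{\mu_k}$. In particular, $Du^k$ is bounded in $L^2_\loc$. For each $\eps>0$ we have, locally uniformly,
\[
|B_kDu^k-\ell(Du^k)|\le2\kappa\eps+o(1)|Du^k|.
\]
Proposition~\ref{prop:flow}(iii) gives $Du^k\to Du^\mu$ in $L^2_\loc$. As before, $B_k\to A^\mu$ locally in measure, and Lemma~\ref{lem:rep}(ii) applies.
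\end{proof}

As a consequence, the Bessel universality found in \cite{ORS} holds at large scales for all initial laws.

\begin{corollary}
In a Minkowski normed space $(\R^n,\|\cdot\|)$, for every $\mu\in\Pscr(\R^n)$, the process $(\lambda^{-1}X^\mu_{\lambda^2t})_{t\ge0}$ converges in law to $X^{\delta_0}$ as $\lambda\to\infty$. In particular, $(\lambda^{-1}\|{-X^\mu_{\lambda^2t}}\|)_{t\ge0}$ converges in law to the $n$-dimensional Bessel process.
\end{corollary}

\begin{proof}
The rescaled processes solve \eqref{MV}, and their initial laws tend to $\delta_0$, which is regular. Apply Theorem~\ref{thm2}(iii) and \cite[Theorem~2]{ORS}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

We first show that heat arriving from far away grows quickly on every time interval. The bounds \eqref{gauss} give this only when $t_2/t_1$ is large. The general case is a compactness form of the Widder--Aronson uniqueness theorem for nonnegative solutions \cite{Aro}.

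\begin{lemma}\label{lem:growth}
For $x_0\in M$ and $0<t_1<t_2$,
\[
\lim_{y\to\infty}\ \sup_{B\text{ admissible}}\frac{p_B(0,y;t_1,x_0)}{p_B(0,y;t_2,x_0)}=0.
\]
\end{lemma}

\begin{proof}
Let $y_k\to\infty$, let $B_k$ be admissible, and put
\[
w_k(t,x):=\frac{p_{B_k}(0,y_k;t,x)}{p_{B_k}(0,y_k;t_2,x_0)}\quad(t>0),\qquad w_k(t,x):=0\quad(t\le0).
\]
By \eqref{gauss} and Caccioppoli's inequality, $w_k$ is a continuous nonnegative solution on $\R\times(M\setminus\{y_k\})$. Let $T:=(t_1+t_2)/2$ and $R_k:=d(x_0,y_k)-3$. A point $(t,x)\in[0,T]\times U_{R_k}(x_0)$ is joined to $(t_2,x_0)$ by at most $C(1+d(x_0,x)^2)$ Harnack cylinders, centered along a minimal geodesic. These cylinders avoid $\R\times\{y_k\}$. Since $w_k(t_2,x_0)=1$, we obtain $w_k(t,x)\le Ce^{Cd(x_0,x)^2}$. Lemma~\ref{lem:tych}, with $o=x_0$, gives $w_k(t_1,\cdot)\to0$ in $L^2_\loc$. By equicontinuity, $w_k(t_1,x_0)\to0$.
\end{proof}

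\begin{lemma}\label{lem:portion}
Let $v\ge0$ solve a uniformly parabolic equation \eqref{lin} on the Euclidean cylinder $(-4,0)\times\{|x|<2\}$, and suppose that
\[
v(-1,0)\le\tfrac12,\qquad v(-\tfrac14,0)=1,\qquad v(-\tfrac1{16},0)\le2.
\]
Then $|\{Dv\ne0\}|\ge c_*$, where $c_*>0$ depends only on $n$ and the ellipticity constants.
\end{lemma}

\begin{proof}
By Harnack's inequality and the third condition, $v\le C$ on $O:=(-2,-\frac18)\times\{|x|<1\}$. Suppose that $v_k$ are such solutions, with coefficients $B_k$, and that $|\{Dv_k\ne0\}|\to0$. A subsequence converges locally uniformly on $O$ to some $v$. Since $Dv_k$ is bounded in $L^2_\loc(O)$, the Cauchy--Schwarz inequality shows that $Dv_k$ and $B_kDv_k$ tend to $0$ in $L^1_\loc(O)$. Hence $Dv=0$ and, by the equations, $\partial_tv=0$. So $v$ is constant on $O$, which contradicts the first two conditions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
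By the Lebesgue differentiation theorem for the parabolic metric, $Z$ has a parabolic density point $(t_0,x_0)$. We work in a relatively compact flat chart around $x_0$. In this chart all admissible fields have common ellipticity constants; let $c_*$ be the corresponding constant of Lemma~\ref{lem:portion}. Put $O_r:=(t_0-4r^2,t_0)\times\{|x-x_0|<2r\}$. Choose $r_0$ so small that $4r_0^2<t_0$, that $\overline{O_{r_0}}$ lies over the chart, and that
\begin{equation}\label{density}
|O_r\setminus Z|\le\tfrac12c_*r^{n+2}\qquad\text{for all }r\le r_0.
\end{equation}
For $y\in M$ and admissible $B$, set
\[
w:=p_B(0,y;\cdot,\cdot),\qquad r_j:=2^{-j}r_0,\qquad a_j:=w(t_0-r_j^2,x_0).
\]
By Lemma~\ref{lem:growth}, if $y$ lies outside a compact set, then $a_1\ge2a_0$ for all $B$. Fix such a $y$. Near $(t_0,x_0)$, the functions $w$ are equicontinuous and bounded below by a positive constant, uniformly in $B$. So there is $J$, independent of $B$, with $a_{J+2}<2a_{J+1}$.

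Let $j\in\{0,\dots,J\}$ be the least index with $a_{j+2}<2a_{j+1}$. Then $a_{j+1}\ge2a_j$, and
\[
v(t,x):=a_{j+1}^{-1}\,w(t_0+r_j^2t,\,x_0+r_jx)
\]
satisfies the hypotheses of Lemma~\ref{lem:portion}. Together with \eqref{density}, this yields
\[
|Z\cap O_{r_j}\cap\{Dw\ne0\}|\ge\tfrac12c_*r_j^{n+2}\ge\tfrac12c_*r_J^{n+2}.
\]
The last quantity does not depend on $B$, and the density of $\rho$ is bounded below on $O_{r_0}$.
\end{proof}

\section{Brownian motion on Finsler manifolds as a probabilistically strong solution}\label{sec:strong}

In this section we prove Theorem~\ref{thm3}. Set $\eta:=1/10$. If $\kappa\le1+\delta$, every admissible field satisfies $|B-g^*|\le\delta$.

\subsection{Two local estimates}
Write $Q_r:=(-r^2,0]\times\{|x|<r\}\subset\R\times\R^n$. The following lemma uses the perturbation methods of Campanato \cite{Cam} and Caffarelli \cite{Caf}.

\begin{lemma}\label{lem:flat}
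There are $\eps_0,\delta_0,c>0$, depending only on $n$, such that the following hold whenever $|B-I|\le\delta_0$ on $Q_1$.
\begin{enumerate}[(i)]
\item If $\partial_tv=\frac12\divv(B\,Dv+V)$ in $Q_1$, then the parabolic $(1-\eta)$-H\"older norm of $v$ on $Q_{1/2}$ is at most $C(\|v\|_\infty+\|V\|_\infty)$.
\item If $w$ solves \eqref{lin} and $|w-a-q\cdot x|\le\eps_0|q|$ on $Q_1$, for some $a\in\R$ and $q\in\R^n$, then
\[
\osc_{|x|<r}w(0,x)\ge c|q|r^{1+\eta}\qquad\text{for all }r\le1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Comparison with the caloric function having the same boundary values gives, on nested interior cylinders with the same top center,
\[
\int_{Q_{r'}}|Dv|^2\le C\bigl((r'/r)^{n+2}+\delta_0^2\bigr)\int_{Q_r}|Dv|^2+C\|V\|_\infty^2r^{n+2}.
\]
For small $\delta_0$, iteration yields $\int_{Q_r}|Dv|^2\le C(\|v\|_\infty+\|V\|_\infty)^2r^{n+2-2\eta}$. The Poincar\'e inequality for solutions and Campanato's criterion give the claim.

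(ii) There is $C_0\ge1$ such that each caloric $v$ with $|v|\le1$ on $Q_1$ satisfies $|Dv(0,0)|\le C_0$, and differs from $v(0,0)+Dv(0,0)\cdot x$ by at most $C_0\tau^2$ on $Q_\tau$, for $\tau\le1/4$. Fix $\tau:=1/(4C_0)$, and choose $\eps_0$ with $1-C_0\eps_0\ge\max\{1/2,\tau^\eta\}$.

By compactness, if $\delta_0$ is small, then $(w-a-q\cdot x)/(\eps_0|q|)$ is within $C_0\tau^2$ of such a caloric function on $Q_{1/2}$. So there are $a'$ and $q'$ with $|q'-q|\le C_0\eps_0|q|$ and
\[
\sup_{Q_\tau}|w-a'-q'\cdot x|\le2C_0\tau^2\eps_0|q|\le\tau\eps_0|q'|.
\]
Thus $\tau^{-1}w(\tau^2t,\tau x)$ satisfies the hypothesis again, with $|q'|\ge\tau^\eta|q|$. By induction, the oscillation of $w(0,\cdot)$ on $\{|x|<\tau^j\}$ is at least $2(1-\eps_0)\tau^{j(1+\eta)}|q|$.
\end{proof}

Around each $x_0\in M$ we use a flat chart centered at $x_0$ in which $g(x_0)=I$. Under the assumptions of Theorem~\ref{thm3}, these charts can be chosen with uniform bounds. If $\delta\le\delta_0/4$, every admissible field satisfies $|B-I|\le\delta_0$ on a ball of fixed radius in each chart.

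The spatial difference quotients of a heat flow $u$ solve equations as in Lemma~\ref{lem:flat}(i). The term $V$ comes from the dependence of $\ell$ on $x$. Both $v$ and $V$ are locally bounded, uniformly in the increment, because $Du$ is locally bounded. Hence
\begin{equation}\label{holder}
Du\text{ is locally $(1-\eta)$-H\"older continuous in the parabolic metric.}
\end{equation}

\subsection{Few parameters have a critical point in a given cylinder}

Let $K=[1/j,j]\times\overline{U_j(o)}$ for some $j\ge2$, and let $K'\subset(0,\infty)\times M$ be a compact neighborhood of $K$. Given finite measures $\mu,\nu_1,\dots,\nu_N$, define $u_\theta$ and $Z_\theta$ as before, now for $\theta\in[0,1]^N$. Let $\Theta_L$ be the Borel set of those $\theta$ for which $|Du_\theta|$ has parabolic $(1-\eta)$-H\"older constant at most $L$ on $K'$. By \eqref{holder}, $\bigcup_L\Theta_L=[0,1]^N$.

\begin{proposition}\label{prop:trans}
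There is $\delta=\delta(M,g,\m)>0$ such that the following holds if $\kappa\le1+\delta$. For each $K$ there are $\nu_1,\dots,\nu_N\ge0$ such that, for every finite $\mu\ge0$, every $L$, and every cylinder $Q=[t_0-r^2,t_0]\times\overline{U_r(x_0)}$ with $(t_0,x_0)\in K$ and $r\le r_K$, the set
\[
S(Q):=\{\theta\in\Theta_L\mid Z_\theta\cap Q\ne\emptyset\}
\]
has measure at most $C_{K,L}\,r^{n(1-2\eta)}$.
\end{proposition}

\begin{proof}
Let $\theta,\theta'\in S(Q)$ and $w:=u_\theta-u_{\theta'}$. Both $Du_\theta$ and $Du_{\theta'}$ vanish somewhere in $Q$, so
\begin{equation}\label{upper}
\osc_{U_{2r}(x_0)}w(t_0,\cdot)\le CLr^{2-\eta}.
\end{equation}
We compare this with the lower bound of Lemma~\ref{lem:flat}(ii).

\smallskip
\emph{Euclidean case.} Take $N=n$ and $\nu_i:=(R+x^i)\mathbf 1_{\{|x|<R\}}\,\dd x$, with $R$ to be chosen. By \eqref{secant}, $w$ is the variational solution to \eqref{lin} with datum $(a+q\cdot x)\mathbf 1_{\{|x|<R\}}$, where $q=\theta-\theta'$ and $a=R\sum_iq_i$.

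Rescale so that $R=1$ and $|q|=1$. Extend $w$ by $a+q\cdot x$ for $t\le0$; it is then a bounded solution on $\R\times\{|x|<1\}$. For $B=I$, we have $|w-a-q\cdot x|\le Ce^{-c/r_0^2}$ on $\{t\le r_0^2,\ |x|\le1/2\}$. Fix $r_0\le1/4$ such that this is at most $\eps_0r_0/2$. By \eqref{energy} and equicontinuity, there is $\delta=\delta(n)$ such that
\[
|w-a-q\cdot x|\le\eps_0r_0\qquad\text{on }\{t\le r_0^2,\ |x|\le1/2\}
\]
whenever $|B-I|\le\delta$. Thus Lemma~\ref{lem:flat}(ii) applies at scale $r_0$ around each point of $(0,r_0^2]\times\{|x|\le1/4\}$.

After scaling back, these points cover $K$ if $R$ is large. With \eqref{upper}, we get $c_R|\theta-\theta'|r^{1+\eta}\le CLr^{2-\eta}$. So $S(Q)\subset\R^n$ has diameter at most $C_{K,L}r^{1-2\eta}$.

\smallskip
\emph{Closed case.} Let $\varphi_i$ be orthonormal eigenfunctions of $-\Delta_g:=-\divv(g^*D\,\cdot)$ for the nonzero eigenvalues $\lambda_1\le\lambda_2\le\cdots$. Eigenfunction expansions of smooth functions converge in $C^1$. We can therefore choose $N$ such that $\lambda_N<\lambda_{N+1}$ and $D\varphi_1,\dots,D\varphi_N$ span every cotangent space. Let $\Pi$ be the orthogonal projection onto $E:=\operatorname{span}(\varphi_1,\dots,\varphi_N)$, and take $\nu_i:=(\|\varphi_i\|_\infty+\varphi_i)\m$.

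After subtracting a constant, $w$ solves \eqref{lin} with datum $\sum_i(\theta_i-\theta_i')\varphi_i$, and it has mean zero. Extend it to $t<0$ by $e^{t\Delta_g/2}w_0$. Write $w=v+f$ with $v:=\Pi w$. Let $\gamma\in(0,1)$, $\lambda:=(\lambda_N+\lambda_{N+1})/2$ and $Y:=\gamma^2\|v\|_2^2-\|f\|_2^2$. If $\delta$ is small in terms of $\gamma$, then for $t>0$,
\begin{align*}
Y'&=\int B(Dw,Df-\gamma^2Dv)\,\dd\m
\ge(1-2\delta)\|Df\|_2^2-(\gamma^2+2\delta)\|Dv\|_2^2\\
&\ge(1-2\delta)\lambda_{N+1}\|f\|_2^2-(\gamma^2+2\delta)\lambda_N\|v\|_2^2\ge-\lambda Y.
\end{align*}
Hence $Y(t)\ge e^{-\lambda t}\gamma^2|\theta-\theta'|^2$. At the time $t_1:=t_0-1$, whether positive or not, we obtain
\begin{equation}\label{cone}
\|f_{t_1}\|_2\le\gamma\|v_{t_1}\|_2,\qquad c_K|\theta-\theta'|\le\|v_{t_1}\|_2\le C|\theta-\theta'|.
\end{equation}
Define $\Phi(\theta):=\Pi u_\theta(t_1)$ if $t_1>0$, and $\Phi(\theta):=e^{t_1\Delta_g/2}\sum_i\theta_i\varphi_i$ otherwise. Then $v_{t_1}=\Phi(\theta)-\Phi(\theta')$, so $\Phi:S(Q)\to E$ is bi-Lipschitz onto its image.

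Put $\bar w_t:=e^{(t-t_1)\Delta_g/2}v_{t_1}$. By \eqref{energy} and \eqref{cone}, $\|w_t-\bar w_t\|_2\le C(\gamma+\delta)\|v_{t_1}\|_2$ for $t\in[t_1,t_0]$. Both functions have H\"older norm at most $C\|v_{t_1}\|_2$ on $[t_0-\frac12,t_0]\times M$. By interpolation, $|w-\bar w|\le C(\gamma+\delta)^\alpha\|v_{t_1}\|_2$ there, where $C$ and $\alpha>0$ depend only on $(M,g,\m)$.

The linear map $v_{t_1}\mapsto q:=D\bar w_{t_0}(x_0)$ from $E$ to $T^*_{x_0}M$ is onto. Let $E_{x_0}$ be the orthogonal complement of its kernel, which has dimension $n$. Suppose that $v_{t_1}\in E_{x_0}$. Then $|q|\ge c\|v_{t_1}\|_2$, by compactness of $M$. In the chart at $x_0$, Taylor's formula gives
\[
|w-\bar w_{t_0}(x_0)-q\cdot x|\le C\bigl(r_0^2+(\gamma+\delta)^\alpha\bigr)|q|\qquad\text{on }(t_0,0)+Q_{r_0}.
\]
Choose $r_0$, then $\gamma$, then $\delta$, so that the right side is at most $\eps_0r_0|q|$. These choices do not depend on $K$. Lemma~\ref{lem:flat}(ii) and \eqref{upper} now give $\|v_{t_1}\|_2\le CLr^{1-2\eta}$.

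Thus $\Phi(S(Q))$ has diameter at most $C$, and meets each translate of $E_{x_0}$ in a set of diameter at most $CLr^{1-2\eta}$. By Fubini's theorem, its measure is at most $C_Lr^{n(1-2\eta)}$. Since $\Phi^{-1}$ is Lipschitz, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Cover $K$ by at most $Cr^{-n-2}$ cylinders $Q$ as in Proposition~\ref{prop:trans}, and let $J_r(\theta)$ be the number of those that meet $Z_\theta$. Since $n\ge3$,
\[
\int_{\Theta_L}r^nJ_r(\theta)\,\dd\theta\le Cr^{n(1-2\eta)-2}=Cr^{4n/5-2}\to0\qquad\text{as }r\to0.
\]
By Fatou's lemma along a sequence of radii, and since $L$ is arbitrary, $\liminf_{r\to0}r^nJ_r(\theta)=0$ for almost every $\theta$. For such $\theta$, the set $Z_\theta\cap K$ is null.

Let $X$ be Brownian motion started from the normalization of $\mu_\theta$. The strong Markov property and \eqref{gauss} give
\[
c\,\Pbb(\text{the graph of $X$ meets }Q)\le\Pbb\bigl(X_{t_0+r^2}\in U_r(x_0)\bigr)\le Cr^n.
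\]
The graph therefore meets $Z_\theta\cap K$ with probability at most $C\liminf_rr^nJ_r(\theta)=0$.

Now concatenate the families $(\nu_i)$ belonging to $j=2,3,\dots$, multiplying each by a small constant so that the total mass is finite. For each $j$, absorb the other families into $\mu$ and apply Fubini's theorem. This proves the first assertion.

Choose finitely many smooth vector fields $Y_i$ with $\sum_iY_i\otimes Y_i=g^*$, using the standard basis on $\R^n$, and put $\sigma_i:=(A^\mu g)^{1/2}Y_i$. These fields are smooth off $Z^\mu$. If $\phi$ is supported off $Z^\mu$, we may take $V_k=A^\mu D\phi$ in \eqref{ito}. So $X^\mu$ solves the classical martingale problem in the complement of $Z^\mu$, an open set that its graph never leaves. On an extension of the probability space, it thus solves
\[
\dd X_t=\sum_i\sigma_i(t,X_t)\circ\dd W^i_t+\frac12\sum_i\bigl((\divv\sigma_i)\sigma_i\bigr)(t,X_t)\,\dd t,\qquad t\ge s.
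\]
This is the invariant form of \eqref{MV}, and on $\R^n$ it is exactly that It\^o equation. Its coefficients are locally Lipschitz off $Z^\mu$. It therefore has a pathwise unique strong solution up to the exit time from the complement of $Z^\mu$, and we have shown that this time is infinite.
\end{proof}

\section{Examples of Finsler manifolds}\label{sec:ex}

\begin{example}[The hypotheses]
\begin{enumerate}[(a)]
\item On a closed Finsler manifold, (H1) and (H2) hold with any $g$. They pass to covering spaces. They hold in a smooth Minkowski normed space with the Euclidean metric.
\item Suppose that $F$ is complete, uniformly convex and uniformly smooth. The last two conditions mean that $A(x,\xi)(\zeta,\zeta)$ is uniformly comparable to $F^*(\zeta)^2$, so (H1) holds with $g^*=A(\cdot,0)$. If $\mathrm{Ric}_N$ is bounded below for some $N\in[n,\infty)$, then (H2) follows from the Bishop--Gromov inequality \cite{Oh} and the local uniform Poincar\'e inequality \cite{CXia}.
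\item Theorem~\ref{thm3} applies to the Randers metrics $F(v)=|v|+\beta(v)$ on a closed manifold or on $\R^n$, $n\ge3$, whenever the smooth $1$-form $\beta$ has small supremum norm.
\end{enumerate}
\end{example}

\begin{example}[The drift need not be a function]\label{ex:torus}
Equip $\R^n/\mathbb Z^n$ with a Minkowski norm for which $\alpha_\pm:=F^*(\pm\dd x^1)$ are different. Let $\varphi(x^1)$ rise from $-1$ to $1$ along a cosine half-wave of length $\alpha_+/(\alpha_++\alpha_-)$, and fall back along a half-wave on the rest of the circle. Then $\Delta\varphi=-\lambda\varphi$ with $\lambda=\pi^2(\alpha_++\alpha_-)^2$, so
\[
u=1+\tfrac12e^{-\lambda t/2}\varphi
\]
is a heat flow of probability densities. The field $A^u$ is locally constant off two critical hypertori, and its entry $(A^u)^{11}=\alpha_\pm^2$ jumps across them. Its pointwise divergence therefore vanishes almost everywhere. A process with these marginals solving \eqref{MV} with the pointwise drift would give $\partial_tu=\frac12\partial_1^2((A^u)^{11}u)$. This is impossible, because $(A^u)^{11}u$ jumps while $\partial_tu$ is bounded. A generalized drift is thus necessary in Theorem~\ref{thm1}, and an exceptional set of initial laws is necessary in Theorem~\ref{thm3}.
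\end{example}

\end{document}
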